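\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rmrk}[theorem]{Remark}

\newcommand\A{\mathcal{A}}
\newcommand\Pos{\mathcal{P}}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\renewcommand\Pr{\mathbb{P}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dep}{dep}

\begin{document}

\title[The number of Kostant chambers]{The resonance arrangement and the number of chambers of the Kostant partition function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kostant partition function of type $A_n$ is polynomial on the chambers of a fan whose walls are pieces of the hyperplanes of the resonance arrangement.
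Kirillov asked for the number $K_n$ of these chambers.
We show that
\[
K_n=\frac{2^{n^2-n}}{(n-1)!}\exp\Bigl(-\tfrac12(\ln n)^2-2^{-1/3}\alpha(\ln n)^{4/3}+O(\ln n\ln\ln n)\Bigr),
\]
where $-\alpha$ is the largest zero of the Airy function.
We count the cones of every other dimension with the same precision.
The proof turns the enumeration into a pursuit problem for $n$ Brownian bridges.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Resonance Arrangement and the Kostant Fan}
Put $N=n+1$ and write $x(I)=\sum_{i\in I}x_i$ for $x\in\R^N$ and $I\subseteq[N]$.
We work in the space $V=\{x\in\R^N\mid x([N])=0\}$.
The positive roots $e_i-e_j$, $i<j$, of type $A_n$ span the cone
$\Pos=\{x\in V\mid x([m])\ge0\text{ for all }m\}$.

\begin{defn}
The \emph{resonance arrangement} $\A_n$ consists of the $2^n-1$ hyperplanes $H_I=H_{I^c}=\{x\in V\mid x(I)=0\}$ with $\emptyset\ne I\subsetneq[N]$.
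The \emph{wall} of $H_I$ is the cone spanned by the positive roots in $H_I$, that is
\[
W_I=\{x\in H_I\mid x(I\cap[m])\ge0\text{ and }x(I^c\cap[m])\ge0\text{ for all }m\}.
\]
The \emph{Kostant chambers} are the connected components of $\Pos\setminus\bigcup_IW_I$.
\end{defn}

The walls cover exactly the cones spanned by $n-1$ independent positive roots.
Hence the Kostant chambers are the interiors of the maximal cones of a polyhedral fan, the chamber complex of the positive roots~\cite{BGS93,DS03}.
We call it the \emph{Kostant fan}.

The Kostant partition function counts the ways to write a lattice point as a sum of positive roots, and it agrees with a polynomial on each Kostant chamber.
The chambers also classify the generic flow polytopes of the complete acyclic digraph, according to the spanning trees that support their vertices~\cite{DS03}.

\begin{exmp}
For $n=3$ the cone $\Pos$ contains $8$ of the $32$ chambers of $\A_3$.
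The point $(2,-1,1,-2)$ lies on $H_{\{1,4\}}$ and in the interior of $\Pos$, but not on $W_{\{1,4\}}$.
The two chambers of $\A_3$ next to it merge, and there are $7$ Kostant chambers.
\end{exmp}

\subsection{Counting Chambers}
Let $R_n$ be the number of chambers of $\A_n$ and $K_n$ the number of Kostant chambers.
The first values are listed in Table~\ref{tab}.

The number $R_n$ is the sum of the Betti numbers of $\A_n$.
K\"uhne expressed each Betti number through Stirling numbers and showed that $\A_n$ is universal for rational arrangements~\cite{Kuh23}.
The growth of $R_n$ is tied to that of the number $T_n$ of Boolean threshold functions~\cite{GMP21}, which was estimated by Zuev~\cite{Zue92} and by Kahn, Koml\'os, and Szemer\'edi~\cite{KKS95}.
Recently, Xie proved that
\begin{equation}\label{eq:xie}
T_n=2\binom{2^n-1}{n}\bigl(1+O(n^{-99})\bigr),
\end{equation}
see~\cite{Xie26}.
This asymptotic value had been announced by Irmatov~\cite{Irm20}, and the related singularity problem for sign matrices is treated in~\cite{HSW26}.
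A direct consequence of~\eqref{eq:xie} is $R_n\sim2^{n^2-n+1}/(n-1)!$, cf.\ Remark~\ref{rem:R}.

Much less is known about $K_n$.
The problem of finding it was posed by Kirillov~\cite{Kir01}, and De Loera and Sturmfels computed it for $n\le6$~\cite{DS03}.
Gutekunst, M\'esz\'aros, and Petersen compared the two sequences and observed that $K_n\le R_n/(n+1)$~\cite{GMP21}.
One also has $K_n\ge R_n/2^{n+1}$, because walls and hyperplanes agree on every orthant whose positive coordinates come first.
Since the Kostant fan is not cut out by whole hyperplanes, there is no characteristic polynomial from which to read off $K_n$.

Our main result shows that neither bound gives the true order.
Let $-\alpha=-2.338\ldots$ be the largest zero of the Airy function and set
\[
\Lambda_n=\tfrac12(\ln n)^2+2^{-1/3}\alpha\,(\ln n)^{4/3}.
\]

\begin{theorem}\label{thm:chambers}
As $n\to\infty$,
\[
K_n=\frac{2^{n^2-n}}{(n-1)!}\,\exp\bigl(-\Lambda_n+O(\ln n\ln\ln n)\bigr).
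\]
Equivalently, $\ln(R_n/K_n)=\Lambda_n+O(\ln n\ln\ln n)$.
\end{theorem}

This is the case $k=n$ of a statement on all face numbers.

\begin{theorem}\label{thm:faces}
Uniformly for $1\le k\le n$, the number $f_k$ of $k$-dimensional cones of the Kostant fan satisfies
\[
f_k=\binom{n-1}{k-1}\frac{2^{n^2-n}}{(n-1)!}\,\exp\bigl(-\Lambda_n+O(\ln n\ln\ln n)\bigr).
\]
\end{theorem}

The term $\Lambda_n$ arises as follows.
Intersect $n-1$ random hyperplanes of $\A_n$ in a line.
A ray of this line lies on all their walls exactly if one walk stays above the absolute values of $n-1$ other walks.
For independent Brownian motions, keeping one particle ahead of $n$ others is the pursuit problem of Bramson and Griffeath~\cite{BG91} and Kesten~\cite{Kes92}.
Li and Shao proved that its survival exponent is asymptotic to $\frac14\ln n$~\cite{LS02}.
Our walks are bridges that live for a logarithmic time of about $2\ln n$, which explains the term $\frac12(\ln n)^2$.
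They are not independent, however, since all their steps involve the same kernel vector of a random sign matrix.
We fix this matrix, randomize only the order of its columns, and compare with Brownian bridges up to a small \emph{relative} error.

\begin{rmrk}
The theorems answer Kirillov's question asymptotically, up to a factor $n^{O(\ln\ln n)}$.
We do not obtain an exact formula or an asymptotic equivalent.
The preprint~\cite{Xie26} enters only the lower bounds, through Proposition~\ref{prop:simple}.
\end{rmrk}

\begin{table}[ht]
\[
\def\arraystretch{1.3}
\begin{array}{c|cccccc}
n&1&2&3&4&5&6\\\hline\hline
K_n&1&2&7&48&820&44288\\
R_n&2&6&32&370&11292&1066044
\end{array}
\]
\caption{The numbers of Kostant chambers~\cite{DS03} and of resonance chambers~\cite{Kuh23}.}\label{tab}
\end{table}

Section~\ref{sec:cells} reduces the count to sets of walls through a common ray, and Section~\ref{sec:random} encodes these sets by random matrices.
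We estimate the Gaussian pursuit probability in Section~\ref{sec:gauss} and pass to random orderings in Section~\ref{sec:order}.
The two theorems are proved in Section~\ref{sec:proof}.

Throughout, $n$ is sufficiently large, $d=n-1$ and $L=\ln n$.
The letters $c$ and $C$ denote positive absolute constants that may change from line to line.

\section{Cells and their Lowest Vertices}\label{sec:cells}

We use the following combination of a theorem of Greene and Zaslavsky with the broken circuit description of Betti numbers.

\begin{theorem}[\cite{GZ83,Bry77}]\label{thm:GZ}
Consider a real arrangement whose hyperplanes intersect in a single point, and a linear function $\ell$ that is non-constant on each one-dimensional flat.
The number of chambers on which $\ell$ is bounded below equals the top Betti number.
In particular, it is at most the number of bases of the arrangement.
\end{theorem}

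\begin{defn}
An independent set of $d$ hyperplanes of $\A_n$ is \emph{admissible} if their walls have a common non-zero point.
It is \emph{simple} if the line in which they intersect lies on no further hyperplane of $\A_n$.
Let $a_n$ be the number of admissible sets and $a_n^*$ the number of simple admissible sets.
\end{defn}

\begin{prop}\label{prop:sandwich}
For $n\ge3$ and $1\le k\le n$ we have
\[
\binom d{k-1}a_n^*\le f_k\le\binom d{k-1}a_n.
\]
\end{prop}

\begin{proof}
Intersect all cones and hyperplanes with the $d$-dimensional affine space $\{x\in V\mid\sum_{m=1}^nx([m])=1\}$.
The cone $\Pos$ becomes a simplex, and the $k$-dimensional cones of the fan become polytopes of dimension $e=k-1$, which we call cells.
A facet of a maximal cell is covered by walls.
Only one wall lies in the hyperplane of this facet, and the others meet the facet in nowhere dense subsets.
As walls are closed, the whole facet lies in that one wall.

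Fix a linear function $\ell$ that is non-constant on every line cut out by hyperplanes of $\A_n$.
Then every cell has a unique lowest vertex.

\emph{Upper bound.}
Let $F$ be an $e$-dimensional cell with lowest vertex $w$ and put $\A(w)=\{H_I\mid w\in W_I\}$.
The cell $F$ is a face of a maximal cell, whose facets through $w$ span hyperplanes of $\A(w)$.
Hence $\A(w)$ has rank $d$, the affine hull $X$ of $F$ is a flat of $\A(w)$, and the tangent cone of $F$ at $w$ contains a chamber of the restriction $\A(w)^X$.
On this chamber $\ell$ is bounded below.
Different cells yield different chambers because their relative interiors are disjoint.
By Theorem~\ref{thm:GZ}, the number of cells with given $w$ and $X$ is at most the number of bases of $\A(w)^X$.

Lift such a basis to $e$ hyperplanes of $\A(w)$ and add $d-e$ hyperplanes of $\A(w)$ that cut out $X$.
The result is an admissible set with a marked $e$-subset, and it determines $w$, $X$ and the basis.
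Thus $f_k\le\binom dea_n$.

\emph{Lower bound.}
Take a simple admissible set, let $w$ be the common point of its walls, and let $H_I$ be one of its members.
Suppose $w(I\cap[m])=0$ although $\emptyset\ne I\cap[m]\ne I$.
Then $H_{I\cap[m]}$, $H_{I\setminus[m]}$ and $H_I$ are three distinct dependent hyperplanes through $w$, contrary to simplicity.
The same applies to $I^c$.
So $W_I$ agrees with $H_I$ near $w$.

Therefore the union of all walls looks like $d$ coordinate hyperplanes near $w$.
They lie in the convex set $\Pos$ and $d\ge2$, so $w$ is an interior point of $\Pos$.
On exactly one of the orthants at $w$ the function $\ell$ is minimal at $w$.
Kostant chambers are convex and avoid the walls, so one of them agrees with this orthant near $w$.
Its closure has $\binom de$ faces of dimension $e$ with lowest vertex $w$.
Different simple sets have different points $w$, which gives $f_k\ge\binom dea_n^*$.
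\end{proof}

\section{Random Rays of $\A_n$}\label{sec:random}

Let $M$ be a random $n\times N$ matrix with rows indexed by $0,\dots,d$.
Row $0$ consists of ones and all other entries are independent uniform signs.
Put $I_j=\{i\mid M_{ji}=M_{0i}\}$ for $j\in[d]$.
Then $\rk M=n$ if and only if $H_{I_1},\dots,H_{I_d}$ are independent hyperplanes of $\A_n$.
Each independent $d$-set arises from $2^dd!$ of the $2^{Nd}$ matrices.
We call $M$ simple if it has rank $n$ and this set is simple.

Assume $\rk M=n$.
Let $x$ be a kernel vector with $\sum x_i^2=N$ and let $v_i\in\R^{d+1}$ be $x_i$ times the $i$-th column of $M$, so that $\sum v_i=0$.
The \emph{depth} of $y\in\R^{d+1}$ is
\[
\dep(y)=y_0-\max_{j\in[d]}|y_j|.
\]
This function is superadditive and positively homogeneous.
For $B\subseteq[N]$,
\begin{equation}\label{eq:depth}
\dep\Bigl(\sum_{i\in B}v_i\Bigr)=2\min\bigl\{x(I\cap B)\mid I\in\{I_1,I_1^c,\dots,I_d,I_d^c\}\bigr\}.
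\end{equation}
Hence $x$ lies on all walls $W_{I_j}$ if and only if all partial sums of $v_1,\dots,v_N$ have non-negative depth.

Let $p(M)$ be the proportion of the $N!$ orderings of $v_1,\dots,v_N$ with this property.
Reversing orderings shows that $x$ and $-x$ give the same proportion, and no ordering works for both.
Since the columns of $M$ are exchangeable,
\begin{equation}\label{eq:count}
a_n=\frac{2^{nd+1}}{d!}\,\E\bigl[p(M);\ \rk M=n\bigr],\qquad
a_n^*=\frac{2^{nd+1}}{d!}\,\E\bigl[p(M);\ M\text{ simple}\bigr].
\end{equation}

Multiplying the columns by independent signs turns $M$ into a uniformly random sign matrix.
This changes neither the rank, nor the sets $I_j$, nor the numbers $|x_i|$ and $M_{ji}M_{j'i}$.
In the two proofs of this section we may therefore take $M$ to be uniform.

The relation between the next statement and the asymptotics of $T_n$ is due to Irmatov~\cite{Irm96}.
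We include the short deduction from~\eqref{eq:xie}.

\begin{prop}\label{prop:simple}
The matrix $M$ is simple with probability $1-o(1)$.
\end{prop}

\begin{proof}
Consider the $2^n$ hyperplanes in $\R^N$ that are normal to sign vectors.
The matrix $M$ is simple if and only if the $n$ hyperplanes normal to its rows form a flat of rank $n$ of their matroid.
The Betti numbers $b_i$ of this arrangement sum to $T_n$ and satisfy $b_i\le\binom{2^n}i$ and $b_{n+1}\le b_n$.
So~\eqref{eq:xie} gives $b_n\ge(1-O(n^{-99}))\binom{2^n}n$.

Each flat of rank $n$ contributes to $b_n$ the number of its bases without broken circuits.
All of these contain the largest element of the flat, and the order is arbitrary.
A flat with more than $n$ elements thus contributes at most $\frac n{n+1}$ times its number of bases.
It follows that all but a fraction $O(n^{-98})$ of the $n$-subsets are flats of rank $n$.
\end{proof}

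\begin{rmrk}\label{rem:R}
The proposition gives $b_{n-1}(\A_n)\sim2^{nd}/d!$.
The lower Betti numbers are negligible and the alternating sum of all of them vanishes.
Hence $R_n\sim2^{nd+1}/d!$.
\end{rmrk}

\begin{defn}
Given $\gamma\in(0,1)$, a matrix $M$ of rank $n$ is \emph{regular} if
\begin{enumerate}[(R1)]
\item $|x_i|\le L^3$ for all $i$,
\item $\bigl|\frac1N\sum_ix_i^2M_{ji}M_{j'i}\bigr|\le N^{-1/3}$ for all $0\le j<j'\le d$, and
\item $\sum_{i\in I}|x_i|\ge\gamma N$ for all $I\in\{I_1,I_1^c,\dots,I_d,I_d^c\}$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:regular}
For some absolute constant $\gamma$, the probability that $M$ has rank $n$ but is not regular is at most $e^{-L^3}$.
\end{prop}

\begin{proof}
For (R1) we adapt the projection argument of~\cite{RV15,NV18}.
Delete row $j$ to get an $(N-2)\times N$ matrix $M'$.
If $M$ has full rank, so does $M'$.
Let $q_1,\dots,q_N$ be the diagonal entries of the orthogonal projection onto $\ker M'$.
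They sum to $2$ when $M'$ has full rank.

Put $m=\lceil L^4\rceil$ and condition on the columns $m+3,\dots,N$ of $M'$.
Let $P$ be the orthogonal projection onto an $m$-dimensional subspace orthogonal to them.
By the standard concentration bounds in~\cite{RV13}, the following holds with probability at least $1-Ce^{-cm}$.
The image of column $1$ under $P$ has length at least $\sqrt m/2$, and the images of columns $2,\dots,m+2$ form a matrix of norm at most $C\sqrt m$.
In that case every $y\in\ker M'$ satisfies $y_1^2\le C\sum_{i=2}^{m+2}y_i^2$.
Summing over an orthonormal basis gives $q_1\le C\sum_{i=2}^{m+2}q_i$.

On the other hand, condition on $M'$ having full rank and on $q_1$.
Exchangeability and Markov's inequality give $\sum_{i=2}^{m+2}q_i\le4(m+1)/n$ with probability at least $\frac12$.
So the probability that $M'$ has full rank and $q_1>L^5/N$ is at most $Ce^{-cL^4}$.
After a union bound we may assume $q_i\le L^5/N$ for all $i$.
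Then (R1) follows from $x_i^2\le Nq_i$.

For (R2), condition on such an $M'$ and fix $j'\ne j$.
Write the quadratic form $\sum_iy_i^2M_{ji}M_{j'i}$ on the plane $\ker M'$ in an orthonormal basis.
Each entry of its matrix is a combination of the independent signs $M_{ji}$ whose squared coefficients sum to at most $\sum q_i^2\le2L^5/N$.
By Hoeffding's inequality all entries are at most $N^{-1/3}/2$ in absolute value, except with probability $C\exp(-cN^{1/3}/L^5)$.
This gives (R2), since $x/\sqrt N$ is a unit vector in $\ker M'$.

For (R3) we use~\cite[Theorem 1.1]{RV09}.
It states that the least singular value of a random $a\times b$ sign matrix with $a\ge b$ is at most $\varepsilon(\sqrt a-\sqrt{b-1})$ with probability at most $(C\varepsilon)^{a-b+1}+e^{-ca}$.
Apply this to the at most $(e/\delta)^r$ matrices obtained by deleting a set $Q$ of $r=\lceil\delta N\rceil$ columns from $M$.
Choose first $\delta<\frac15$ and then $\varepsilon$ as small constants.
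Except with exponentially small probability, all these least singular values are at least $c\sqrt N$, we have $\|M\|\le C\sqrt N$, and all sets $I_j$ and $I_j^c$ have at least $N/3$ elements.
Now $Mx=0$ gives $c\|x_{Q^c}\|\le C\|x_Q\|$, so $\|x_Q\|\ge c\sqrt N$ for every $r$-set $Q$.
Hence fewer than $r\le N/4$ coordinates satisfy $|x_i|<c$, and (R3) follows.
\end{proof}

\section{A Gaussian Pursuit Problem}\label{sec:gauss}

An \emph{OU process} is a continuous centered Gaussian process with covariance $e^{-|s-s'|/2}$.
It can be written as $e^{-s/2}B(e^s)$ for a Brownian motion $B$.
In this section all processes live on $[0,T]$, where $T=2L+O(\ln L)$.
We begin with the classical square root boundary problem~\cite{Bre67} for a high boundary.

\begin{lemm}\label{lem:OU}
Let $X$ be an OU process and let $b>0$ satisfy $b^2=2L+O(\ln L)$.
Then
\[
\ln\Pr(\min X\ge b)=-\Lambda_n+O(L\ln L).
\]
\end{lemm}

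\begin{proof}
The generator of $X$ is $\frac12(\partial_u^2-u\partial_u)$.
Conjugate it by the square root $\phi$ of the standard normal density.
The probability becomes $\langle\phi,e^{-TH}\phi\rangle$, where
\[
H=-\tfrac12\partial_u^2+\tfrac18u^2-\tfrac14
\]
acts on $L^2(b,\infty)$ with a Dirichlet condition.
Let $\lambda$ be its least eigenvalue and $\psi\ge0$ the normalized eigenfunction.
The probability lies between $e^{-\lambda T}\langle\phi,\psi\rangle^2$ and $e^{-\lambda T}$.

For $u=b+y$ the potential is $\frac18b^2-\frac14+\frac14by+\frac18y^2$.
The Dirichlet operator $-\frac12\partial_y^2+\frac14by$ on $(0,\infty)$ has least eigenvalue $\alpha(b^2/32)^{1/3}$, with eigenfunction $\mathrm{Ai}((b/2)^{1/3}y-\alpha)$.
Dropping $\frac18y^2$ bounds $\lambda$ from below, and testing $H$ on this eigenfunction bounds it from above.
Hence
\[
\lambda=\tfrac18b^2+\alpha(b^2/32)^{1/3}+O(1)=\tfrac14L+2^{-4/3}\alpha L^{1/3}+O(\ln L),
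\]
and so $\lambda T=\Lambda_n+O(L\ln L)$.

Moreover, $\frac12\|\psi'\|_2^2+\frac b4\int y\psi^2\le\lambda-\frac18b^2+\frac14=O(b^{2/3})$.
Thus at least half of the mass of $\psi^2$ lies in $[b,b+1]$, and $\|\psi\|_\infty^2\le2\|\psi'\|_2=O(b^{1/3})$.
This yields $\int_b^{b+1}\psi\ge1/b$ and $\langle\phi,\psi\rangle\ge e^{-O(L)}$.
\end{proof}

For a path $G$ in $\R^{d+1}$ we write $\dep(G)$ for the infimum of the depth along the path.

\begin{prop}\label{prop:gauss}
Let $\Sigma$ be a covariance matrix with unit diagonal whose other entries are at most $1/L$ in absolute value.
Let $G=(G_0,\dots,G_d)$ be the continuous centered Gaussian process with $\E\,G(s)G(s')^{\mathsf T}=e^{-|s-s'|/2}\Sigma$.
Then for $|a|\le3/L$,
\[
\ln\Pr(\dep(G)\ge a)=-\Lambda_n+O(L\ln L).
\]
\end{prop}

\begin{proof}
\emph{Lower bound.}
Write $G_j=\Sigma_{0j}G_0+(1-\Sigma_{0j}^2)^{1/2}Y_j$.
Each $Y_j$ is an OU process, and the family $(Y_j)$ is independent of $G_0$.
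Put $b=(2L+6\ln L)^{1/2}$ and cover $[0,T]$ by $O(L^2)$ intervals of length $1/L$.
By the reflection principle, $|Y_j|$ exceeds $b$ on a given interval with probability at most $2\exp(-b^2e^{-1/L}/2)\le C/(nL^3)$.
So with probability $1-o(1)$ we have $|Y_j|\le b$ for all $j$ and at all times.
If in addition $\min G_0\ge(b+3/L)/(1-1/L)$, then $\dep(G)\ge3/L$.
Now apply Lemma~\ref{lem:OU}.

\emph{Upper bound.}
The OU processes $D_j=(G_0-G_j)/(2-2\Sigma_{0j})^{1/2}$ satisfy
\[
\E\,D_j(s)D_{j'}(s')\le\rho\,e^{-|s-s'|/2}\quad\text{for }j\ne j',\qquad\text{where }\rho=\tfrac12+\tfrac3L.
\]
If $\dep(G)\ge-3/L$, then all $D_j$ stay above $-3/L$.
By Slepian's inequality~\cite{Sle62}, the probability of this can only grow if covariances are increased and variances are kept.
It is therefore at most the probability that
\begin{equation}\label{eq:slepian}
\sqrt\rho\,X(s)-\sqrt{1-\rho}\,Y_j(s)\ge-3/L\qquad\text{for all }j\text{ and }s,
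\end{equation}
where now $X,Y_1,\dots,Y_d$ are independent OU processes.

Put $b=(2L-10\ln L)^{1/2}$ and cover $[0,T]$ by $O(L^4)$ intervals of length $L^{-3}$.
At the start of a given interval, $Y_j\ge b+1/L$ holds with probability at least $cL^{9/2}/n$.
Given this, $Y_j$ stays above $b$ on the interval with probability at least $\frac12$.
By independence, $\max_jY_j\ge b$ holds at all times, except with probability $CL^4\exp(-cL^{9/2})\le e^{-L^3}$.
Together with~\eqref{eq:slepian} this forces $\min X\ge(\sqrt{1-\rho}\,b-3/L)/\sqrt\rho$, and Lemma~\ref{lem:OU} applies again.
\end{proof}

\section{Random Orderings}\label{sec:order}

In this section $M$ is a fixed regular matrix, and all estimates are uniform in $M$.
Put
\[
\tau=L^{50}/N,\qquad m_0=\lceil L^{108}\rceil.
\]
We treat the middle of a random ordering and its two ends separately.

Let $J\subseteq[N]$ omit at most $2m_0$ indices, and put $\sigma^2=\sum_{i\in J}x_i^2$.
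By (R1) we have $\sigma^2=N-O(L^{114})$.
For independent uniform $U_i\in[0,1]$ define
\[
S(t)=\sum_{i\in J}(\mathbf 1_{U_i\le t}-t)\,v_i\quad(0\le t\le1),\qquad
Z(t)=\frac{S(t)}{\sigma\sqrt{t(1-t)}}\quad(\tau\le t\le1-\tau).
\]

\begin{prop}\label{prop:middle}
We have $\ln\Pr(\dep(Z)\ge0)=-\Lambda_n+O(L\ln L)$.
\end{prop}

\begin{proof}
Define $G$ like $Z$, with independent standard Brownian bridges in place of the processes $\mathbf 1_{U_i\le t}-t$.
This preserves means and covariances.
In the time $s=\ln\frac t{1-t}$ the process $G$ has covariance $e^{-|s-s'|/2}\Sigma$, where $\Sigma=\sigma^{-2}\sum_{i\in J}v_iv_i^{\mathsf T}$, and it lives on an interval of length $2L+O(\ln L)$.
The matrix $\Sigma$ has unit diagonal, and its other entries are $O(N^{-1/3})$ by (R1) and (R2).
So Proposition~\ref{prop:gauss} applies.
It suffices to prove for all $a\in\R$ that
\begin{equation}\label{eq:compare}
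\Pr(\dep(Z)\ge a)\le2\,\Pr(\dep(G)\ge a-3/L)+4e^{-L^3},
\end{equation}
together with the same inequality with $Z$ and $G$ exchanged.
We use Lindeberg's method with a smooth minimum as in~\cite{Cha05}, but with a test function whose derivatives are bounded by the function itself.

\emph{Step 1: A grid.}
Split $[\tau,1-\tau]$ into $N^3$ equal intervals.
We claim that passing to their endpoints changes $\dep(Z)$ by at most $1/L$, except with probability $e^{-L^3}$, and likewise for $G$.
Outside an event of this probability, no interval contains more than $L^3$ of the $U_i$.
Then each coordinate of $S$ varies by $O(L^6)$ on an interval, while $\sigma\sqrt{t(1-t)}\ge L^{25}/2$.
Since $\|S(t)\|_\infty\le NL^3$, the variation of the denominator changes $Z$ by only $O(L^3/N)$.
The coordinates of $G$ are OU processes and the intervals have length $O(N^{-2})$ in the time $s$.
So a coordinate of $G$ varies by more than $1/(2L)$ on an interval with probability at most $e^{-N}$.
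This proves the claim.

List the numbers $Z_0(t)\pm Z_j(t)$, for all $j\in[d]$, both signs and all grid points $t$.
We get a vector in $\R^D$ with $D\le N^5$, and its least entry is the depth of $Z$ on the grid.
This vector is a sum $\sum_{i\in J}\xi_i$ of independent centered vectors, one for each $v_i$.
In the same way $G$ gives a sum $\sum_{i\in J}\xi_i'$, where $\xi_i'$ is Gaussian with the covariance of $\xi_i$.

\emph{Step 2: The test function.}
For $y\in\R^D$ let $\mu(y)=-L^{-3}\ln\sum_{l}e^{-L^3y_l}$, so that $\min y-1/L\le\mu(y)\le\min y$.
Derivatives in a direction $z$ satisfy $|\partial_z^r\mu|\le CL^{3(r-1)}\|z\|_\infty^r$ for $r=1,2,3$.
Take a smooth monotone function $g$ that equals $L^3$ on $(-\infty,a-2/L]$, vanishes on $[a-1/L,\infty)$, and satisfies $|g^{(r)}|\le CL^{3+r}$.
Put $\Psi=e^{-g\circ\mu}$.
Then $0<\Psi\le1$, with $\Psi(y)=1$ if $\min y\ge a$ and $\Psi(y)=e^{-L^3}$ if $\min y\le a-2/L$.
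The chain rule gives $|\partial_z^r(g\circ\mu)|\le CL^{4r}\|z\|_\infty^r$.
Writing $|z|=L^5\|z\|_\infty$, we obtain
\begin{equation}\label{eq:psi}
|\partial_z^r\Psi|\le|z|^r\Psi\quad(r=1,2,3),\qquad e^{-|z|}\le\frac{\Psi(y+z)}{\Psi(y)}\le e^{|z|}.
\end{equation}

\emph{Step 3: Replacement.}
Put $\varepsilon_i=\E|\xi_i|^3e^{|\xi_i|}+\E|\xi_i'|^3e^{|\xi_i'|}$.
By (R1),
\[
|\xi_i|\le CL^8\bigl(N\max\{\tau,\min(U_i,1-U_i)\}\bigr)^{-1/2}\le1.
\]
Integrating over $U_i$ gives $\sum_i\E|\xi_i|^3\le CL^{24}(N\tau)^{-1/2}=C/L$.
The vector $\xi_i'$ has at most $N^5$ Gaussian entries, each with standard deviation at most $CL^3/\sqrt N$.
So the Gaussian terms sum to at most $L^CN^{-1/2}$.
Altogether $\sum_i\varepsilon_i=o(1)$.

Since the first two moments agree, Taylor's formula and~\eqref{eq:psi} give for every $y$
\[
|\E\Psi(y+\xi_i)-\E\Psi(y+\xi_i')|\le\varepsilon_i\Psi(y).
\]
Both expectations are at least $\Psi(y)/2$, by~\eqref{eq:psi} and $\varepsilon_i=o(1)$.
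Thus they differ by a factor of at most $1+2\varepsilon_i$.
Replacing the summands one at a time shows that $\E\Psi(\sum\xi_i)$ and $\E\Psi(\sum\xi_i')$ differ by a factor of at most $2$.
With Step~1 and the values of $\Psi$ this proves~\eqref{eq:compare} in both directions.
\end{proof}

Call an ordering of $v_1,\dots,v_N$ \emph{good at the ends} if its partial sums with at most $m_0$ or at least $N-m_0$ terms have non-negative depth, and those with exactly $m_0$ and $N-m_0$ terms have depth at least $\sqrt{m_0}$.
As $\sum v_i=0$, this depends only on the first and last $m_0$ entries.

\begin{prop}\label{prop:ends}
A uniformly random ordering is good at the ends with probability at least $e^{-CL\ln L}$.
\end{prop}

\begin{proof}
Put $\kappa=256/\gamma^4$ and $\eta_l=\min\{1,\sqrt{\kappa L/l}\}$ for $l\in[m_0]$.
Define weights on $[N]$ by
\[
w_l(i)=\begin{cases}1+\eta_l\sgn x_i&\text{if }x_i\ge-1/\eta_l,\\0&\text{otherwise.}\end{cases}
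\]
By (R3) and $x([N])=0$, the positive coordinates of $x$ sum to at least $\gamma N$.
By Cauchy--Schwarz there are at least $\gamma^2N$ of them.
So the average of $w_l$ lies in $[\gamma^2,2]$.

Draw independent indices $i_1,\dots,i_{m_0}$, with the law of $i_l$ proportional to $w_l$, as candidates for the first $m_0$ entries.
Independently, draw candidates for the last $m_0$ entries, read from the back, by the same rule with $-x$ in place of $x$.
Let $\mathbb Q$ be the law of these $2m_0$ indices.
They are distinct with probability $1-O(m_0^2/N)$.

Fix $I\in\{I_1,I_1^c,\dots,I_d,I_d^c\}$ and put $\zeta_l=x_{i_l}\mathbf 1_{i_l\in I}$.
From $x(I)=0$ and (R3) we get $\sum_{i\in I}x_iw_l(i)\ge\eta_l\sum_{i\in I}|x_i|\ge\gamma\eta_lN$.
Hence, under $\mathbb Q$,
\[
\E\zeta_l\ge\gamma\eta_l/2,\qquad\E\zeta_l^2\le2/\gamma^2,\qquad\zeta_l\ge-1/\eta_l.
\]
For $l\le\kappa L$ we even have $\zeta_l\ge0$.
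For $\kappa L<m\le m_0$ take $\theta=\gamma^3\eta_m/16$.
Using $\eta_l\ge\eta_m$ for $l\le m$ and $e^{-y}\le1-y+y^2$ for $y\ge-1$, we find
\[
\mathbb Q\Bigl(\sum_{l\le m}\zeta_l\le\frac{\gamma m\eta_m}4\Bigr)
\le\exp\Bigl(-\frac{\theta\gamma m\eta_m}4+\frac{2\theta^2m}{\gamma^2}\Bigr)
=\exp\Bigl(-\frac{\gamma^4\kappa L}{128}\Bigr)=n^{-2}.
\]
Take a union bound over $I$, $m$ and the two ends, and note that $\gamma m_0\eta_{m_0}/4\ge\sqrt{m_0}$.
By~\eqref{eq:depth}, the event $E$ that the indices are distinct and form good ends has $\mathbb Q(E)\ge\frac12$.

Let $\mathbb U$ be the law of $2m_0$ independent uniform indices.
At most $\eta_l^2N$ coordinates of $x$ lie below $-1/\eta_l$, so $\frac1N\sum_i(w_l(i)-1)^2\le2\eta_l^2$.
The relative entropy of the law of $i_l$ with respect to the uniform law is at most their $\chi^2$-divergence, hence at most $2\gamma^{-4}\eta_l^2$.
Therefore
\[
\mathbb Q(E)\ln\frac1{\mathbb U(E)}-\ln2\le D(\mathbb Q\,\|\,\mathbb U)\le4\gamma^{-4}\sum_{l\le m_0}\eta_l^2\le CL\ln L,
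\]
which gives $\mathbb U(E)\ge e^{-CL\ln L}$.
Finally, any sequence of $2m_0$ distinct indices is at least as likely to form the ends of a random ordering as it is under $\mathbb U$.
\end{proof}

\section{Proof of Theorems~\ref{thm:chambers} and~\ref{thm:faces}}\label{sec:proof}

\begin{prop}\label{prop:p}
Uniformly over regular matrices, $\ln p(M)=-\Lambda_n+O(L\ln L)$.
\end{prop}

\begin{proof}
For the upper bound take $J=[N]$ and order the indices by the values $U_i$.
Since $\sum v_i=0$, every $S(t)$ is a partial sum of this uniformly random ordering.
Hence $p(M)\le\Pr(\dep(Z)\ge0)$, and Proposition~\ref{prop:middle} applies.

For the lower bound, condition on any choice of good ends.
Let $y$ and $y'$ be the partial sums with $m_0$ and $N-m_0$ terms.
Let $J$ be the set of the remaining $N-2m_0$ indices and order it by the values $U_i$.
As $\sum_{i\in J}v_i=y'-y$, the remaining partial sums are
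\[
y+\sum_{i\in J}\mathbf 1_{U_i\le t}\,v_i=(1-t)y+ty'+S(t),\qquad0\le t\le1.
\]
Their depth is at least $\sqrt{m_0}+\dep(S(t))$.

If $\dep(Z)\ge0$, this is non-negative for $\tau\le t\le1-\tau$.
By Chernoff's bound, each of the intervals $[0,\tau]$ and $[1-\tau,1]$ contains at most $2L^{50}$ of the $U_i$, except with probability $e^{-L^3}$.
In that case (R1) gives $\|S(t)\|_\infty\le3L^{53}$ on both intervals, so that $\dep(S(t))\ge-6L^{53}\ge-\sqrt{m_0}$ there.
With Proposition~\ref{prop:ends} we conclude
\[
p(M)\ge e^{-CL\ln L}\Bigl(\min_J\Pr(\dep(Z)\ge0)-e^{-L^3}\Bigr),
\]
and Proposition~\ref{prop:middle} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:chambers} and~\ref{thm:faces}]
Propositions~\ref{prop:regular} and~\ref{prop:p} give
\[
\E\bigl[p(M);\ \rk M=n\bigr]\le e^{-\Lambda_n+CL\ln L}+e^{-L^3}.
\]
By Propositions~\ref{prop:simple} and~\ref{prop:regular}, the matrix $M$ is simple and regular with probability $1-o(1)$.
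Hence
\[
\E\bigl[p(M);\ M\text{ simple}\bigr]\ge\tfrac12e^{-\Lambda_n-CL\ln L}.
\]
By~\eqref{eq:count}, both $a_n$ and $a_n^*$ are therefore of the form
\[
\frac{2^{n^2-n}}{(n-1)!}\exp\bigl(-\Lambda_n+O(L\ln L)\bigr).
\]
Proposition~\ref{prop:sandwich} now yields Theorem~\ref{thm:faces}.
The case $k=n$, together with Remark~\ref{rem:R}, is Theorem~\ref{thm:chambers}.
\end{proof}

\end{document}
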